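\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ii}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sub}{\subseteq}
\title{\bf Hyperbolic Unitary Groups of Rank Two:\\ Classification of E-normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent
{\bf Abstract.} We classify the subgroups of $U_4(R,\Lambda)$ normalized by $EU_4(R,\Lambda)$ for every quasi-finite form ring with $R\Lambda=R$. Nothing is assumed about $2$ or about the residue rings. The levels are Jordan ideals, together with an explicit exceptional family which occurs only if $R$ maps onto $\mathbb F_2$. We deduce a necessary and sufficient condition on a quasi-finite form ring for the classification by form ideals, known for $U_{2n}(R,\Lambda)$ with $n\geq3$, to hold for $n=2$.\\
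\\
{\bf 2020 Mathematics Subject Classification:} 20G35, 20H25\\
\\
{\bf Keywords:} unitary groups, sandwich classification, Jordan ideals, radices

\section{Introduction}
This paper continues the work \cite{P} of R. Preusser. He proved that if $(R,\Lambda)$ is a quasi-finite form ring and $n\geq 3$, then a subgroup $H$ of $U_{2n}(R,\Lambda)$ is E-normal, i.e.\ normalized by $EU_{2n}(R,\Lambda)$, if and only if
\begin{equation}\label{old}
\exists!\text{ form ideal }(I,\Gamma):\ EU_{2n}((R,\Lambda),(I,\Gamma))\sub H\sub CU_{2n}((R,\Lambda),(I,\Gamma)).
\end{equation}
We treat the case $n=2$. Let $R$ be quasi-finite, write $E=EU_4(R,\Lambda)$ and consider the following conditions.
\begin{enumerate}[(a)]
\item $R\Lambda=R$.
\item $R$ has no involution invariant ideal of index $2$.
\item $xR\sub x\Delta+R\,\Gamma_{min}^{(x)}$ for all $x\in R$. Here $\Delta=\sum_{k\geq1}(\Lambda\bar\Lambda)^k$, and $(x)$ is the ideal generated by $x$ and $\bar x$.
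\end{enumerate}
Our main result, Theorem \ref{main}, assumes only (a). It states that every E-normal subgroup $H$ of $U_4(R,\Lambda)$ satisfies
\begin{equation}\label{new}
[E(\rho),E]\sub H\sub C(\rho)
\end{equation}
for exactly one \emph{radix} $\rho$, and that every radix occurs. A radix is a family of additive subgroups of $R$ subject to explicit axioms, $E(\rho)$ is its elementary subgroup, and $C(\rho)$ is the centralizer of $E$ modulo $E(\rho)$. The \emph{ordinary} radices correspond to the ideals of the Jordan pair of $\Lambda$-antihermitian $2\times2$ matrices. For these, every subgroup satisfying \eqref{new} is E-normal. For the remaining, \emph{exceptional}, radices such a subgroup is normalized by $[E,E]$, and by $E$ if it contains $E(\rho)$.

Theorem \ref{sharp} then gives two exact criteria. The E-normal subgroups of $U_4(R,\Lambda)$ are characterized by
\begin{equation}\label{jor}
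\exists!\text{ Jordan ideal }L:\ E(L)\sub H\sub C(L)
\end{equation}
if and only if (a) and (b) hold. They are characterized by \eqref{old} if and only if (a), (b) and (c) hold. Condition (c) fails already for a $4$-dimensional $\mathbb Q$-algebra satisfying (a) and (b). We give no classification when (a) fails. That case includes $O_4(\mathbb Z)$, and hence the problem of describing the normal subgroups of $PSL_2(\mathbb Z)$.

Form ideals go back to Bak's thesis \cite{B1}. The later papers \cite{BP,P2} also require $n\geq3$. In rank two the closest result is the classification for $Sp_4$ over commutative rings by Costa and Keller \cite{CK}, which completes Abe's work \cite{A} for that group. The idea of using Jordan ideals as levels and the word radix are theirs. Rank two is also treated by Stavrova and Stepanov \cite{SS} for isotropic reductive groups with invertible structure constants, and by Danilevich \cite{D} for odd orthogonal groups of semiregular forms. These results concern reductive group schemes, and a general form ring does not give rise to one.

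Section 2 fixes notation and Section 3 collects the basic facts on $U_4(R,\Lambda)$. Section 4 introduces radices and constructs normal subgroups that distinguish them. The classification is proved in Section 5.

\section{Notation}
For group elements we write ${}^hg=hgh^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Rings are associative with $1$, and ideals are two-sided. A product of additive subgroups of a ring means the additive span of the products. An ideal or subring is \emph{invariant} if it is stable under the involution. The ideal of $R$ generated by all $rs-sr$ is denoted by $\fc$.

Rows and columns are indexed by $1,2,-2,-1$. We write $e$ for the identity matrix, $e^{kl}$ for the matrix units and $e_l$ for the standard columns. \emph{Whenever the indices $i,j$ occur together, $i\neq\pm j$.}

\section{Bak's hyperbolic unitary groups of rank two}
\begin{Definition}
Let $R$ be a ring with involution $r\mapsto\bar r$, and let $\lambda$ be a central element with $\lambda\bar\lambda=1$. Put $\tr r=r-\lambda\bar r$. A \emph{form ring} is a pair $(R,\Lambda)$ where $\Lambda$ is an additive subgroup such that $\tr R\sub\Lambda\sub\{r\mid r=-\lambda\bar r\}$ and $r\Lambda\bar r\sub\Lambda$ for all $r\in R$.

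For an invariant ideal $I$ let $\Gamma^I_{min}$ be the additive span of $\tr I$ and all $x\Lambda\bar x$ with $x\in I$. A \emph{form ideal} is a pair $(I,\Gamma)$ where $\Gamma$ is an additive subgroup such that $\Gamma^I_{min}\sub\Gamma\sub I\cap\Lambda$ and $r\Gamma\bar r\sub\Gamma$ for all $r\in R$.

The ring $R$ is \emph{quasi-finite} if it is a directed union of invariant subrings which contain $\lambda$ and are module finite over their centers.
\end{Definition}

For $\beta\in\Lambda$ we have $\tr(r\beta)=r\beta+\beta\bar r$. Hence $R\Lambda=\Lambda R$ is an invariant ideal.

\begin{Definition}
For $v,w\in R^4$ and $g\in GL_4(R)$ put
\begin{gather*}
\mathsf f(v,w)=\bar v_1w_{-1}+\bar v_2w_{-2},\qquad \mathsf h(v,w)=\mathsf f(v,w)+\lambda\overline{\mathsf f(w,v)},\\
|v|=\mathsf f(v,v),\qquad \phi_g(v)=|gv|-|v|.
\end{gather*}
The group $G=U_4(R,\Lambda)$ consists of all $g$ which preserve $\mathsf h$ and satisfy $\phi_g(R^4)\sub\Lambda$. The \emph{principal congruence subgroup} $U(I,\Gamma)$ consists of all $g\in G$ with $g\equiv e\pmod I$ and $\phi_g(R^4)\sub\Gamma$. It is normal in $G$ by \cite[4.4]{BV}. The \emph{full congruence subgroup} $CU(I,\Gamma)$ is the preimage of the center of $G/U(I,\Gamma)$.
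\end{Definition}

\begin{Lemma}\label{phi}
For $g,g'\in G$ we have
\begin{gather*}
\phi_g(vr)=\bar r\phi_g(v)r,\qquad\phi_{gg'}(v)=\phi_g(g'v)+\phi_{g'}(v),\\
\phi_g(v+w)=\phi_g(v)+\phi_g(w)+\tr(\mathsf f(gv,gw)-\mathsf f(v,w)).
\end{gather*}
For a form ideal $(I,\Gamma)$, the map $g\mapsto(\phi_g(e_l)+\Gamma)_l$ is a homomorphism on $U(I,I\cap\Lambda)$ with kernel $U(I,\Gamma)$.
\end{Lemma}
\begin{proof}
The first two formulas are clear. The third follows from $|v+w|=|v|+|w|+\mathsf h(w,v)+\tr\mathsf f(v,w)$. If $g\equiv e\pmod I$, they show that modulo $\Gamma$ the map $\phi_g$ is additive and vanishes on columns with entries in $I$. This gives the last assertion.
\end{proof}

Put $\lambda_l=\bar\lambda$ for $l>0$ and $\lambda_l=1$ for $l<0$, so that $\lambda_l\lambda_{-l}=\bar\lambda$. The formula $(z^*)_{kl}=\lambda_k\bar\lambda_l\,\overline{z_{-l,-k}}$ defines an involution on $M_4(R)$, and $g^{-1}=g^*$ for $g\in G$.

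\begin{Definition}
The \emph{short} and \emph{long root elements} with \emph{parameters} $x\in R$ and $\beta\in\Lambda$ are
\[T_{ij}(x)=e+xe^{ij}-(xe^{ij})^*,\qquad T_i(\beta)=e+\lambda_i\beta e^{i,-i}.\]
They are additive in their parameters and form the eight \emph{root subgroups} $X_{ij}=X_{-j,-i}$ and $X_i$. These generate $E=EU_4(R,\Lambda)$. We put $E'=[E,E]$ and
\[V_i=X_{ij}X_{i,-j}X_i,\qquad S_{ij}=X_iX_{ij}X_{-j},\qquad S_{ij}(\alpha,x,\delta)=T_i(\alpha)T_{ij}(x)T_{-j}(\delta).\]
Let $G_j$ be the subgroup of $G$ fixing $e_i$ and $e_{-i}$. Let $D$ be the subgroup of $G$ consisting of the block diagonal matrices with blocks of sizes $1,2,1$.
\end{Definition}

\begin{Lemma}
The group $S_{ij}$ is abelian, $X_i$ centralizes $V_i$ and $G_j$, the group $G_j$ normalizes $V_i$, and $D$ normalizes $V_{\pm1}$ and $X_{\pm1}$. Moreover
\begin{align*}
T_{ij}(x)&=T_{-j,-i}(-\lambda_i\bar\lambda_j\bar x),\tag{R1}\\
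[T_{ij}(x),T_{j,-i}(\lambda_iy)]&=T_i(\tr(xy)),\tag{R2}\\
[T_{ij}(x),T_j(\beta)]&=T_{i,-j}(\lambda_jx\beta)\,T_i(x\beta\bar x),\tag{R3}\\
[T_{i,-j}(\bar r),S_{ij}(\alpha,x,\delta)]&=T_{ij}(\lambda_{-j}\bar r\delta)\,T_i(\bar r\delta r+\tr(\bar\lambda_{-j}xr)).\tag{R4}
\end{align*}
Conjugation by $P_{ij}=T_{ij}(1)T_{ji}(-1)T_{ij}(1)$ permutes the root subgroups according to $i\leftrightarrow j$, $-i\leftrightarrow-j$, and preserves the parameters of long root elements.
\end{Lemma}
\begin{proof}
Matrix multiplication; compare \cite[Lemma 3.12]{P}.
\end{proof}

\begin{Lemma}\label{gauss}
If $g\in G$ and $g_{11}$ is invertible, then $g\in V_{-1}DV_1$.
\end{Lemma}
\begin{proof}
Clear the entries $g_{\pm2,1}$ by left multiplication with short root elements of $V_{-1}$. Then $\bar g_{11}g_{-1,1}\in\Lambda$, so an element of $X_{-1}$ clears $g_{-1,1}$. Now $g_{-1,-1}=\bar g_{11}^{-1}$, and in the same way an element of $V_1$ clears the last column. The result stabilizes $e_1R$ and $e_{-1}R$, and so lies in $D$.
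\end{proof}

\emph{From now until the end of Corollary \ref{ident} we assume that $R\Lambda=R$.} By (R3), $X_{i,-j}$ then lies in the group generated by $X_{ij}$, $X_j$ and $X_i$. In particular $E$ is the normal closure of any $X_i$. Note also that $V_i$ and $V_{-i}$ generate $E$.

\begin{Lemma}\label{cent}
\begin{enumerate}[(1)]
\item $E=E'X_i$ for every $i$, and $E'$ is perfect.
\item If $H$ is E-normal and $[T_{ij}(x),X_j]\sub H$, then $[T_{ij}(x),E]\sub H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The first assertion holds because $E$ is the normal closure of $X_i$. Now work in $E/[E',E']$. An element of $E'$ which commutes with some $X_i$ is central there. This applies to the commutators of $X_j$ with $X_{\pm i,j}$ and with $X_{-j}$. Hence $X_j$, and therefore all of $E$, is central modulo the center. So $E'$ is central, and $E=E'X_i$ is abelian.

(2) Let $Y$ be the centralizer of $T_{ij}(x)$ in $E$ modulo $H\cap E$. Put $\Gamma=\{\beta\mid T_l(\beta)\in H\}$, which does not depend on $l$. The group $Y$ contains $X_i$, $X_{\pm j}$ and $X_{ij}$, and hence $X_{i,-j}$. By (R2), $\tr(xR)\sub\Gamma$. For $\gamma=\tr x$, (R3) gives $T_{i,-j}(\lambda_j\gamma)\in H$, so $\tr(\gamma R)\sub\Gamma$ by (R2). Therefore $\tr(\bar xR)\sub\Gamma$, and $X_{-i,j}\sub Y$ by (R1) and (R2). It follows that $P_{i,-j}\in Y$, so $X_{-i}\sub Y$, and finally $X_{ji}\sub Y$.
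\end{proof}

\section{Levels and radices}
\begin{Definition}
A \emph{level} is a family $L=(J_{ij},\Theta)$ of additive subgroups $J_{ij}\sub R$ and $\Theta\sub\Lambda$ such that
\begin{enumerate}[(L1)]
\item $J_{-j,-i}=\lambda_i\bar\lambda_j\overline{J_{ij}}$,
\item $\lambda_jJ_{ij}\Lambda+R\Theta\sub J_{i,-j}$,
\item $r\Theta\bar r$, $x\Lambda\bar x$ and $\tr(xR)$ lie in $\Theta$ for all $r\in R$ and $x\in J_{ij}$.
\end{enumerate}
We put $\fa=R\Theta$ and $\fb=\sum J_{ij}R$. A form ideal $(I,\Gamma)$ is regarded as the level with $J_{ij}=I$ and $\Theta=\Gamma$.
\end{Definition}

By (L1) and (L2) we also have $\lambda_{-i}\Lambda J_{ij}\sub J_{-i,j}$.

\begin{Lemma}\label{lev}
Let $L$ be a level.
\begin{enumerate}[(1)]
\item $(\fa,\Theta)$ and $(\fb,\Theta)$ are form ideals. If $x\in\fb$, then $x\fc\sub\fa$ and
\begin{equation}\label{cong}
x\equiv\lambda\bar x,\qquad xr\equiv\bar rx\pmod{\fa}.
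\end{equation}
\item All elements $r\bar r$ and $r+\bar r$ lie in $\Lambda\bar\Lambda+\fc$. Right multiplication by these elements and by $\Delta$ preserves $J_{ij}$.
\item $J_{ij}=\{x\mid\lambda_jx\Lambda\sub J_{i,-j}\}=J_{ji}$, and equality holds in {\rm(L2)}.
\item If $xR$ or $Rx$ lies in one $J_{ij}$, then $(x)$ lies in all $J_{ij}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We have $\theta r+\bar r\theta=\tr(\theta r)\in\Theta$ for $\theta\in\Theta$, so $\fa=\Theta R$ is an invariant ideal. For $x\in\fb$ the inclusion $\tr(xR)\sub\fa$ gives \eqref{cong}. Hence $\fb$ is an invariant ideal, and $xrs\equiv\bar s\bar rx\equiv\bar sxr\equiv xsr$. The form ideal axioms follow from (L3).

(2) Write $r=\sum\beta_kr_k$ with $\beta_k\in\Lambda$. Modulo $\fc$ we have $\beta_k\bar\beta_l\equiv\beta_l\bar\beta_k$, and therefore
\[r\bar r\equiv\sum_k(r_k\beta_k\bar r_k)\bar\beta_k+\sum_{k<l}(r_k\beta_k\bar r_l+r_l\beta_k\bar r_k)\bar\beta_l\in\Lambda\bar\Lambda.\]
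Also $r+\bar r=(r+1)\overline{(r+1)}-r\bar r-1$. Since $\Lambda\bar\Lambda=\lambda_j\lambda_{-j}\Lambda\Lambda$, the rest follows from (1) and (L2).

(3) By (1) and (2), $x\in x\Lambda\bar\Lambda+\fa$ for all $x\in\fb$. This gives equality in (L2). If $\lambda_jx\Lambda\sub J_{i,-j}$, then $x\in x\Lambda R\sub\fb$, and it also gives $x\in J_{ij}$. For $x\in J_{ij}$, applying (L2), (L1) and (L2) in turn yields $\bar\Lambda\bar x\Lambda\sub J_{ji}$. By \eqref{cong} this means that $x\Lambda\bar\Lambda\sub J_{ji}$, so $x\in J_{ji}$.

(4) By \eqref{cong}, $xR+\fa=Rx+\fa$ is an invariant ideal. If it lies in $J_{ij}$, then it lies in $J_{-j,-i}$ by (L1) and in $J_{i,-j}$ by (L2). These two moves reach all pairs of indices.
\end{proof}

\begin{Definition}
Put $W^+=S_{1,-2}-e$ and $W^-=S_{-1,2}-e$. These additive groups of matrices form a Jordan pair with product $\xi\eta\xi$. A \emph{Jordan ideal} is a pair of additive subgroups $L^\pm\sub W^\pm$ with the following property: for $\xi,\xi'\in W^\pm$ and $\eta\in W^\mp$, each of $\xi\eta\xi$ and $\xi\eta\xi'+\xi'\eta\xi$ lies in $L^\pm$ as soon as one of its arguments lies in $L^+$ or $L^-$. Its \emph{elementary subgroup} $E(L)$ is the normal closure of $e+L^+$ and $e+L^-$ in $E$. We put $C(L)=\{g\in G\mid[g,E]\sub E(L)\}$.
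\end{Definition}

\begin{Lemma}\label{jordan}
For a level $L$, the groups
\[L^+=S_{1,-2}(\Theta,J_{1,-2},\Theta)-e,\qquad L^-=S_{-1,2}(\Theta,J_{-1,2},\Theta)-e\]
form a Jordan ideal, which determines $L$. The group $E(L)$ contains all $T_{ij}(J_{ij})$.
\end{Lemma}
\begin{proof}
By symmetry we may take $\xi,\xi'\in W^+$. Let $\zeta$ be one of the two products, with one argument in $L^\pm$. Then $\zeta^*=-\zeta$. Since $\xi^*=-\xi$, the element $\bar\lambda_i\zeta_{i,-i}$ is a sum of elements of $\tr\fb$ and of terms $r\beta\bar r$ with $\beta\in\Lambda$, where $r\in\fb$ or $\beta\in\Theta$. So it lies in $\Theta$.

The entry $\zeta_{1,-2}$ is a sum of products of three entries. The products containing two entries from the skew diagonal lie in $J_{1,-2}$ by (L1) and (L2). What remains is $xyx$ or $xyx'+x'yx$, where $x=\xi_{1,-2}$, $x'=\xi'_{1,-2}$ and $y=\eta_{-2,1}$. We compute modulo $\fa$ and use Lemma \ref{lev}. If $y\in J_{-2,1}=J_{1,-2}$, then $xyx\equiv y\bar xx\in J_{1,-2}$, and polarization handles the second expression. If $x\in J_{1,-2}$, then $xyx\in Rx\Lambda\bar x+\fa=\fa$ and $xyx'+x'yx\equiv x(x'y+\overline{x'y})\in J_{1,-2}$.

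The other assertions follow from Lemma \ref{lev}(3) and (R3).
\end{proof}

The next proof uses the action on a Tits--Kantor--Koecher algebra, as in \cite{L}.

\begin{Lemma}\label{K1}
For every Jordan ideal there is a normal subgroup $K_1\supseteq E(L)$ of $E$ such that $\xi\in W^\pm$ and $[e+\xi,E]\sub K_1$ imply $\xi\in L^\pm$.
\end{Lemma}
\begin{proof}
Put $p=e^{11}+e^{22}$ and $\langle z,z'\rangle=zz'-z'z$. Among the matrices $z$ commuting with $p$, let $\mathfrak g_0$ consist of those with $\langle z,W^\pm\rangle\sub W^\pm$ and $\langle z,L^\pm\rangle\sub L^\pm$. Let $\mathfrak l_0$ consist of those with $\langle z,W^\pm\rangle\sub L^\pm$. Then $p\in\mathfrak g_0$. For $\xi\in W^+$ and $\eta\in W^-$ the matrix $\langle\xi,\eta\rangle$ lies in $\mathfrak g_0$, and it lies in $\mathfrak l_0$ if $\xi\in L^+$ or $\eta\in L^-$. Conjugation by $e+\xi$ fixes $W^+$ and sends
\[z\mapsto z+\langle\xi,z\rangle,\qquad\eta\mapsto\eta+\langle\xi,\eta\rangle-\xi\eta\xi.\]
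Symmetric formulas hold for $e+\eta$. Since the groups $e+W^\pm$ generate $E$, we obtain an action of $E$ on
\[(W^-\oplus\mathfrak g_0\oplus W^+)/(L^-\oplus\mathfrak l_0\oplus L^+).\]
Its kernel $K_1$ contains $e+L^\pm$.

Suppose that $e+\xi$ is central modulo $K_1$. The images of $p$ under $(e+\xi)(e+\eta)$ and $(e+\eta)(e+\xi)$ have the $W^-$-components $\eta$ and $\eta+\eta\xi\eta$. So $\eta\xi\eta\in L^-$. With $\eta=T_{-2,1}(1)-e$ and $\xi_0=T_{1,-2}(1)-e$ we get $\xi=\xi_0(\eta\xi\eta)\xi_0\in L^+$. The other sign is symmetric.
\end{proof}

\begin{Definition}
A \emph{radix} is a pair $\rho=(L,\Gamma)$, where $L$ is a level and $\Gamma$ is an additive subgroup with $\Gamma+\tr\fb=\Theta$ and $r\Gamma\bar r\sub\Gamma$ for all $r\in R$, such that
\begin{align*}
\tr(yr)&\equiv\bar r\tr(y)r\pmod\Gamma,\tag{X1}\\
y\beta\bar y&\equiv\tr(y\beta)\pmod\Gamma\tag{X2}
\end{align*}
for all $y\in\fb$, $r\in R$ and $\beta\in\Lambda$. It is \emph{ordinary} if $\Gamma=\Theta$ and \emph{exceptional} otherwise. Put $\tilde T_{ij}(x)=S_{ij}(\tr x,x,\tr x)$ and
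\[S_{ij}(\rho)=T_i(\Gamma)\,\tilde T_{ij}(J_{ij})\,T_{-j}(\Gamma).\]
Let $E(\rho)$ be the normal closure in $E$ of all $S_{ij}(\rho)$, and put
\[C(\rho)=\{g\in G\mid[g,E]\sub E(\rho)\}.\]
We write $\rho'\sub\rho$ if $\Gamma'\sub\Gamma$ and $J'_{ij}\sub J_{ij}$ for all $i,j$.
\end{Definition}

\begin{Remark}
For $\Gamma=\Theta$ the axioms hold automatically and $E(\rho)=E(L)$. We therefore identify ordinary radices with levels. An exceptional radix for $Sp_4(\mathbb Z)$ is given by $J_{ij}=2\mathbb Z$, $\Theta=4\mathbb Z$ and $\Gamma=8\mathbb Z$.
\end{Remark}

Let $\fk$ be the ideal generated by all $r^2-r$ and $r-\bar r$. Since $R/\fk$ is Boolean, $\fk$ is the intersection of the invariant ideals of index $2$. Thus (b) means $\fk=R$.

\begin{Lemma}\label{tau}
Let $\fb$ be any invariant ideal, and let $\Gamma\sub\Lambda$ be an additive subgroup with $r\Gamma\bar r\sub\Gamma$ for all $r$. Suppose that {\rm(X1)} holds. Put $\tau(y)=\tr y+\Gamma$ for $y\in\fb$, and $M=\tau(\fb)$.
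\begin{enumerate}[(1)]
\item The rule $(\theta+\Gamma)r=\bar r\theta r+\Gamma$ makes $M$ a right $R$-module annihilated by all $r^2-r$. In particular $2M=0$, $M\fc=0$ and units act trivially. We have $\tau(yr)=\tau(\bar ry)=\tau(y)r$ and $\tau(\bar y)=\tau(y)$.
\item If {\rm(X2)} holds too, then $\tau(\fb^2)=0$ and $M\fk=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By (X1), $\tau(y)r=\tau(yr)=\tau(\bar ryr)$, so $M$ is a module. Taking $r=-1$ gives $2M=0$. Replacing $r$ by $r+1$ gives $\tau(\bar ry)=\tau(yr)$. Hence $\tau(yr^2)=\tau(\bar ryr)=\tau(yr)$. Finally $\tau(\bar y)=\tau(\lambda\bar y)=-\tau(y)$.

(2) Polarizing (X2) gives $\tau(\fb\Lambda\fb)=0$. Applying (X2) in two ways to $yr\beta\bar r\bar y$ gives $\tau(y)r\beta=\tau(y)r\bar r\beta$. So $r$ acts as $r\bar r$, and by symmetry so does $\bar r$.
\end{proof}

\begin{Lemma}\label{K}
For every radix $\rho$ there is a normal subgroup $K(\rho)\supseteq E(\rho)$ of $E$ such that every radix $\rho'$ with $[E(\rho'),E]\sub K(\rho)$ satisfies $\rho'\sub\rho$.
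\end{Lemma}
\begin{proof}
We compute in $M=\Theta/\Gamma$, using Lemmas \ref{phi} and \ref{tau}. For $k\in U(\fb,\Theta)$ let $t=t(k)$ be the matrix obtained by applying $\tau$ to the entries of $k-e$. Put $\phi_l=\phi_k(e_l)+\Gamma$ and
\[\Phi_j(k)=\phi_j+t_{ij}+t_{-i,j}.\]
Since $\tau(\fb^2)=0=M\fb$, both $t$ and the row $\Phi=(\Phi_l)_l$ are additive functions of $k$. Let $Y$ be the group of all $k\in U(\fb,\Theta)$ such that
\[t_{ij}=t_{-j,-i},\qquad t_{i,-i}=0,\qquad t_{ii}=t_{jj}\quad\text{for all }i,j.\]
We claim that for $k\in Y$ and $g\in E$ the element $k'=g^{-1}kg$ lies in $Y$ and satisfies $\Phi(k')=\Phi(k)g$. We mark the data of $k'$ by primes. Clearly $t'=g^{-1}tg$, where $g$ is read modulo $\fk$. The long root subgroups together with $X_{12}$ and $X_{21}$ generate $E$, so by symmetry two cases suffice.

\medskip\noindent\underline{case 1} Let $g=T_{12}(r)$. Passing from $t$ to $t'$ adds $t_{21}r$ to $t_{12}$, to $t_{-2,-1}$ and to each diagonal entry, and changes nothing else. As $g$ preserves $\mathsf f$, we have $\phi_{k'}(v)=\phi_k(gv)$. Therefore
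\[\phi'_2=\phi_2+(\phi_1+t_{-2,1})r,\qquad\phi'_{-1}=\phi_{-1}+(\phi_{-2}+t_{1,-2})r,\]
while $\phi_1$ and $\phi_{-2}$ are unchanged. Thus $\Phi'_2=\Phi_2+\Phi_1r$ and $\Phi'_{-1}=\Phi_{-1}+\Phi_{-2}r$, and the other $\Phi_l$ are unchanged.

\medskip\noindent\underline{case 2} Let $g=T_{-i}(\beta)$. The only entries of $t$ that change are
\[t'_{ji}=t_{ji}+t_{j,-i}\beta,\qquad t'_{-i,j}=t_{-i,j}+t_{ij}\beta.\]
We have $\phi_{g^{-1}}(v)=\pm\bar v_i\beta v_i$. For $w=gv$ and $y=(kw-w)_i$ this gives
\[\phi_{k'}(v)-\phi_k(w)=\phi_{g^{-1}}(kw)-\phi_{g^{-1}}(w)=\pm(\bar y\beta y+\tr(\bar w_i\beta y)).\]
By (X2) the class of this element in $M$ is $\tau(y)\beta(1+w_i)$. Taking $v=e_i,e_{-i},e_j$ we obtain
\[\phi'_i=\phi_i+\phi_{-i}\beta,\qquad\phi'_{-i}=\phi_{-i},\qquad\phi'_j=\phi_j+t_{ij}\beta.\]
Thus $\Phi'_i=\Phi_i+\Phi_{-i}\beta$, and the other $\Phi_l$ are unchanged.

\medskip
By the claim, $K_2=\{k\in E\cap Y\mid\Phi(k)=0\}$ is normal in $E$. For $x\in\fb$ the row $\Phi(T_{ij}(x))$ has $\tau(x)$ in positions $j,-i$ and zeros elsewhere. For $\theta\in\Theta$ we have $\tau(\theta)=2\theta+\Gamma=0$, and $\Phi(T_i(\theta))$ has $\theta+\Gamma$ in position $-i$ and zeros elsewhere. All these root elements lie in $Y$, so $E(\rho)\sub K_2$. Put $K(\rho)=K_1\cap K_2$, where $K_1$ belongs to $L$.

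Suppose that $[E(\rho'),E]\sub K(\rho)$. Lemma \ref{K1} gives $\Gamma'\sub\Theta$ and $J'_{1,-2}\sub J_{1,-2}$. Hence $J'_{ij}\sub J_{ij}$ for all $i,j$, by (L1) and Lemma \ref{lev}(3). For $\gamma\in\Gamma'$ we get $0=\Phi_{-1}([T_{12}(1),T_2(\gamma)])=\gamma+\Gamma$.
\end{proof}

\begin{Lemma}\label{boole}
For every level $L$ we have $[C(L),E]=[E(L),E]$. If $\fk=R$, this group equals $E(L)$.
\end{Lemma}
\begin{proof}
Write the abelian group $E(L)/[E(L),E]$ additively. For $\theta\in\Theta$ let $\ell(\theta)$ be the class of $T_i(\theta)$, which does not depend on $i$. The map $\ell$ is onto, by (R3) and the equality in (L2). We show that $\ell(\Theta\cap\fk)=0$.

For $y\in\fa$ let $\sigma(y)$ be the class of $T_{-1,2}(-y)$. If $\beta\in\Theta$ or $r\in\fa$, then $\sigma(r\beta)=\ell(r\beta\bar r)$ by (R3). Consequently $\sigma(qr\beta)=\sigma(qr\beta\bar r)$ for all $q\in R$. Modulo the left ideal $\mathfrak n=\{y\in\fa\mid\sigma(Ry)=0\}$ we thus have
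\[r\beta\equiv r\beta\bar r\qquad\text{if }\beta\in\Theta\text{ or }r\in\fa.\]
In particular $\Theta$ maps onto $\fa/\mathfrak n$. For $\beta=\theta\in\Theta$, substituting $-1$ and $r+1$ for $r$ gives $2\theta\equiv0$ and $\theta\bar r\equiv r\theta$. Hence $r^2\theta\equiv r\theta$. So $R$ acts on $\fa/\mathfrak n$ through a Boolean ring, and $y\bar r\equiv ry$ for all $y\in\fa$.

Next, $\bar\beta y\equiv y\beta\equiv y\beta\bar y\equiv\bar\beta y^2$ for all $\beta\in\Lambda$, so $y\equiv y^2$. Applying this to $yr$ gives $\bar ry\equiv r\bar ry$, and by symmetry $\bar ry\equiv ry$. Thus $\fk\fa\sub\mathfrak n$. For $\theta\in\Theta\cap\fk$ we conclude that $\theta\equiv\theta^2\equiv0$, so $\ell(\theta)=\sigma(\theta)=0$. This proves the second assertion.

Let $g\in C(L)$ and $u\in E$, and let $\ell(\theta)$ be the class of $[g,u]$. Each invariant ideal $\mathfrak p$ of index $2$ gives a homomorphism $G\to Sp_4(\mathbb F_2)\cong\operatorname{Sym}(6)\to\{\pm1\}$. It kills commutators, and it kills $T_i(\theta)$ only if $\theta\in\mathfrak p$. Hence $\theta\in\fk$ and $\ell(\theta)=0$.
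\end{proof}

\section{Sandwich classification in rank two}
Here is the plan of the proof. We first enlarge an E-normal subgroup slightly, to a saturated subgroup $H$, and read off a radix $\rho$ from the groups $H\cap S_{ij}$ (Lemmas \ref{sat}--\ref{rad}). The main task is to show that $[H,E]\sub E(\rho)$. We do this first under a Noetherian hypothesis, by localization. Locally, an element of $H$ has a conjugate in $V_{-1}DV_1$, and Lemma \ref{local} controls its commutators with elements close to the identity. The use of injectivity and of a base of open subgroups follows Bak \cite{B2} and Preusser \cite{P}; see \cite{D,SS} for related arguments in rank two. A passage to subrings then gives the quasi-finite case.

We call an E-normal subgroup $H$ \emph{saturated} if it contains every $z\in E$ with $[z,E]\sub H$. For any E-normal $H$ put $Z(H)=\{z\in E\mid[z,E']\sub H\}$.

\begin{Lemma}\label{sat}
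We have $Z(Z(H))=Z(H)$. The group $HZ(H)$ is saturated and meets $E$ in $Z(H)$. Moreover $[Z(H)\cap S_{ij},E]\sub H$.
\end{Lemma}
\begin{proof}
The group $Z(H)$ is normal in $E$ and contains $H\cap E$. If $z\in Z(Z(H))$, then $u\mapsto[z,u]$ is a homomorphism from $E'$ to the center of $E'/(H\cap E')$. As in Gr\"un's lemma, it is trivial because $E'$ is perfect. This proves the first two assertions. The last follows from $E=E'X_i$.
\end{proof}

\begin{Lemma}\label{ext}
Let $H$ be saturated. Put $I_{ij}=\{x\mid T_{ij}(x)\in H\}$ and $\Gamma=\{\beta\mid T_i(\beta)\in H\}$. Let $\ii$ be the largest ideal contained in all $I_{ij}$.
\begin{enumerate}[(1)]
\item If $T_{i,-j}(y)w\in H$ with $w\in S_{ij}$, then both factors lie in $H$. The three root factors of an element of $H\cap V_i$ lie in $H$. The family $(I_{ij},\Gamma)$ is a level, and $(\ii,\Gamma)$ is a form ideal.
\item If $vg\in H$ with $v\in V_i$ and $g\in G_j$, then $g\equiv e\pmod\ii$.
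\item If $[S_{ij}(\alpha,x,\delta),T_j(\beta)]\in H$, then $S_{i,-j}(-x\beta\bar x,\lambda_jx\beta,\theta)\in H$ for some $\theta\in\Lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) As $w$ centralizes $X_{-j}$, we have $[T_{i,-j}(y),X_{-j}]\sub H$. So $T_{i,-j}(y)\in H$ by Lemma \ref{cent}(2). Using this for $j$ and for $-j$ gives the assertion on $V_i$. The rest follows from (R1)--(R3) and Lemma \ref{lev}.

(2) Identify $V_i/X_i$ with the group of rows $(x_j,x_{-j})$ by means of the $i$-th matrix row. Conjugation by $vg$ acts on it as right multiplication by the $2\times2$ block of $g^{-1}$. Since $[vg,V_i]\sub H\cap V_i$, part (1) shows that each entry $z$ of $g^{-1}-e$ satisfies $Rz\sub I_{ij}$ or $Rz\sub I_{i,-j}$. Now apply Lemma \ref{lev}(4).

(3) Put $a=T_{ij}(x)$, $b=T_{-j}(\delta)$ and $c=T_j(\beta)$. The element $[ab,c]\in H$ is conjugate in $E$ to $[c,a^{-1}][b,c]$. Here $[c,a^{-1}]=T_{i,-j}(\lambda_jx\beta)T_i(-x\beta\bar x)$ and $[b,c]\in G_j$. By (2) and Lemma \ref{phi} we can write
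\[[b,c]=T_j(\theta)T_{-j}(\theta')g_0,\qquad g_0\in E\cap G_j\cap U(\ii,\Gamma).\]
Then $[g_0,V_{\pm i}]\sub V_{\pm i}\cap U(\ii,\Gamma)\sub H$, so $g_0\in H$ by saturation. Thus
\[S_{i,-j}(-x\beta\bar x,\lambda_jx\beta,\theta)\,T_{-j}(\theta')\in H.\]
The first factor commutes with $T_{i,-j}(1)$. Hence $[T_{i,-j}(1),T_{-j}(\theta')]\in H$, and $\theta'\in\Gamma$ by (R3) and (1).
\end{proof}

\begin{Lemma}\label{rad}
For saturated $H$ there is a unique radix $\rho$ with $H\cap S_{ij}=S_{ij}(\rho)$ for all $i,j$. It satisfies $\Theta\sub\ii$.
\end{Lemma}
\begin{proof}
Uniqueness is clear. Let $J_{ij}$ be the set of all $x$ such that $S_{ij}(\alpha,x,\delta)\in H$ for some $\alpha,\delta$. These additive groups contain $\ii$ and satisfy (L1). Fix such a triple. By Lemma \ref{ext} and (R4), we have $\delta\in\ii$ and
\begin{equation}\label{key}
\bar r\delta r+\tr(\bar\lambda_{-j}xr)\in\Gamma\quad\text{for all }r\in R.
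\end{equation}
In particular $\tr(xR)\sub\ii$, so the congruences \eqref{cong} hold modulo $\ii$. Hence $\fb=\sum J_{ij}R=\sum RJ_{ij}$ is an invariant ideal. By \eqref{key}, (X1) holds on $xR$, and hence on $\fb$. Now \eqref{key} and Lemma \ref{tau}(1) give $\delta\equiv\tr x\pmod\Gamma$. By symmetry $\alpha\equiv\tr x\pmod\Gamma$.

Apply this to the element of $H$ supplied by Lemma \ref{ext}(3). We find that $\lambda_jx\Lambda\sub J_{i,-j}$ and that (X2) holds for $y=x$. It then holds for $y\in Rx$ by Lemma \ref{tau}(1). Further $x\Lambda\bar x\sub\ii$ and $\tau(\ii)=0$, so $\tau(x)\bar x=0$. For any $y\in\fb$ it follows that
\[\tau(xy)=\tau(y)\bar x=\tau(y)\bar x^2=\tau(xy)\bar x=\tau(x)y\bar x=0.\]
Thus $\tau(\fb^2)=0$. So both sides of (X2) are additive in $y$ modulo $\Gamma$, and (X2) holds on $\fb$.

Put $\Theta=\Gamma+\tr\fb$. Then $R\Theta\sub\ii$, which completes (L2), and (L3) follows from (X2).
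\end{proof}

For an arbitrary E-normal $H$, we call the radix $\rho$ of $HZ(H)$ \emph{the radix of $H$}. It depends only on $Z(H)$, and Lemma \ref{sat} gives
\begin{equation}\label{low}
[E(\rho),E]\sub H.
\end{equation}

In the next three lemmas we make the following assumption.
\begin{enumerate}
\item[(N)] $R$ is a Noetherian module over a subring $A$ whose elements are sums of elements $\pm c\bar c$ with $c$ central in $R$.
\end{enumerate}
By Lemma \ref{lev}(2), all groups occurring in a level or a radix are then $A$-modules. Fix a maximal ideal $m$ of $A$ and put $\Sigma=A\setminus m$. We denote localization at $\Sigma$ by a subscript $m$, and the localization map by $F$. Levels localize to levels. For an $A$-submodule $P\sub R$ the module $P_m\cap F(R)$ is finitely generated. Hence
\begin{equation}\label{small}
\text{for every }s\in\Sigma\text{ there is a }t\in\Sigma\text{ with }P_m\cap F(tR)\sub F(sP).
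\end{equation}

Choose $s_0\in\Sigma$ annihilating the kernel of $F:R\to R_m$. Then $F$ is injective on $s_0R$, and hence on the matrices congruent to $e$ modulo $s_0R$. For $s\in s_0\Sigma$ let $E_s$ be generated by all $T_{ij}(sR)$ and $T_i(s\Lambda)$. We identify $E_s$ with $F(E_s)$. For an E-normal subgroup $K$ of $G$ put $K_0=K\cap E_{s_0}$.

A statement holds for \emph{small} elements of $R_m$ if it holds for those in $F(tR)$, for some $t\in\Sigma$. Given $s$, a root element over $R_m$ with small parameter lies in $E_s$, by \eqref{small}. When we work in $U_4(R_m,\Lambda_m)$, the symbols $X_i,X_{ij},V_i,S_{ij},D$ denote its subgroups. Let $\mathcal G$ be the group generated by $EU_4(R_m,\Lambda_m)$ and $D$.

\begin{Lemma}\label{cell}
For every $g\in G$ there is a $u\in E$ with $F({}^ug)\in V_{-1}DV_1$.
\end{Lemma}
\begin{proof}
The ring $Q=R_m/\operatorname{rad}R_m$ is semisimple, and $R$ maps onto it. For $a,b\in Q$ there is an $x$ with $Qa+Qb=Q(a+xb)$. Indeed, write $Qa+Qb=Q\varepsilon$ with $\varepsilon$ idempotent. As $Q$ has stable rank one, some element $a+xb+z(1-\varepsilon)$ is a unit, and its product with $\varepsilon$ is $a+xb$.

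Let $u$ range over the subgroup $V_1$ of $E$. The first column of ${}^ug$ is $uge_1$. Denote its image in $Q^4$ by $v$, and choose $u$ so that the left ideal $\mathfrak q=Qv_1$ is as large as possible. Applying $T_{1,\pm2}(x)$ shows that $v_{\pm2}\in\mathfrak q$. Then $\mathsf h(v,v)=0$ gives $\bar v_1v_{-1}\in\mathfrak q$.

Write $v_1Q=(1-\varepsilon)Q$ with $\varepsilon$ idempotent, so that $(1-\bar\varepsilon)v_{-1}\in\mathfrak q$. The column $v'=T_{12}(\varepsilon)v$ satisfies $(1-\varepsilon)v'_1=v_1$. By maximality $Qv'_1=\mathfrak q$, and therefore $v'_{-2}=v_{-2}-\bar\varepsilon v_{-1}\in\mathfrak q$. Thus $v_{-1}\in\mathfrak q$. Since $v$ is unimodular, $\mathfrak q=Q$. So Lemma \ref{gauss} applies to $F({}^ug)$.
\end{proof}

\begin{Lemma}\label{top}
\begin{enumerate}[(1)]
\item The groups $E_s$ form a base of neighborhoods of $e$ for a group topology on $\mathcal G$.
\item For an E-normal subgroup $K$ of $G$, the set
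\[\widehat K=\{w\in\mathcal G\mid[w,u]\in K_0\text{ for all }u\text{ near }e\}\]
is a group. It is normalized by $F(E)$ and contains $F(K)\cap\mathcal G$.
\item Let $H$ be saturated with radix $\rho$, and put $N=E(\rho)$. If $S_{ij}(\alpha,x,\delta)\in H$ and $s\in\Sigma$, then $S_{ij}(\alpha/s,x/s,\delta/s)\in\widehat N$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By (R3) and $R\Lambda=R$, the group $E_{t^3}$ is contained in the subgroup generated by
\begin{enumerate}[(i)]
\item the generators of $E_t$ from any seven of the eight root subgroups, and also by
\item the generators of $E_t$ which lie in $V_1$ or $V_{-1}$.
\end{enumerate}
If $w$ is a root element over $R_m$, use (i) and omit the root subgroup opposite to that of $w$. If $w\in D$, use (ii). In both cases the commutators of $w$ with these generators are products of root elements whose parameters become uniformly small as $t$ becomes more divisible. So for any $s$ there is a $t$ with ${}^wE_{t^3}\sub E_s$. This proves (1).

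(2) The identities
\begin{equation}\label{id}
[ww',u]=[w,{}^{w'}u][w',u],\qquad[w^{-1},u]=[w,{}^{w^{-1}}u]^{-1}
\end{equation}
show that $\widehat K$ is a group. By injectivity, an element of $K$ lies in $K_0$ if it is congruent to $e$ modulo $s_0R$ and its image lies in $E_{s_0}$. Together with (1) this gives the other assertions.

(3) Let $w$ be a root element of level $((I_{ij})_m,\Gamma_m)$. Then the small root elements occurring in the proof of (1) have that level too. They lie in $N_0$ by \eqref{small}, so $w\in\widehat N$.

In general write $1/s=s+c/s^2$ with $c=s-s^3$. By Lemma \ref{tau}, $c\tr x=\tr(xc)\in\Gamma$. Hence $c\alpha,c\delta\in\Gamma$ and $cx\in I_{ij}$. Also $S_{ij}(s\alpha,sx,s\delta)\in S_{ij}(\rho)\sub N$. The assertion now follows from (2) and the previous paragraph.
\end{proof}

\begin{Lemma}\label{local}
Let $H$ be saturated with radix $\rho$, and put $N=E(\rho)$. Then $\widehat H\cap V_{-1}DV_1\sub\widehat N$.
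\end{Lemma}
\begin{proof}
Let $w=vdv'\in\widehat H$ with $v\in V_{-1}$, $d\in D$ and $v'\in V_1$. Since $\widehat N\sub\widehat H$, we are free to multiply $w$ by elements of $\widehat N$. An element of $V_iX_{-j}$ near $e$ has small root parameters, so its factorization takes place in $E_{s_0}\sub G$. This allows us to apply Lemma \ref{ext} to such elements.

\medskip\noindent\underline{Part I} We reduce to the case $w\in X_{-1}DX_1$.

For $j=\pm2$ put $c_j=v_{-1,j}$. By (R3) and (R1), for $\beta\in\Lambda_m$ we have
\[b:={}^vT_j(\beta)=S_{j1}(\beta,x,c_j\beta\bar c_j),\qquad\text{where }T_{j1}(x)=T_{-1,-j}(\lambda_jc_j\beta).\]
This element centralizes ${}^vX_1={}^wX_1$. For small $\alpha,\beta\in\Lambda_m$ we have $b\in E_{s_0}$ and ${}^wT_1(\alpha)\in H_0T_1(\alpha)$. Hence $[b,T_1(\alpha)]\in H_0$, and Lemma \ref{ext}(3) gives $\lambda_1x\alpha\in(J_{j,-1})_m$. By homogeneity this holds for all $\alpha,\beta\in\Lambda_m$. Lemma \ref{lev}(3) now yields $x\in(J_{j1})_m$. By (L1) and Lemma \ref{lev}(3) again, $c_j\in(J_{-1,j})_m$.

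By Lemma \ref{top}(3), the product $\tilde T_{-1,2}(c_2)\tilde T_{-1,-2}(c_{-2})$ lies in $\widehat N$. Move its factors from $X_{\pm2}$ to the right. As $\tr c_2\in\ii_m$, this shows that the product lies in $T_{-1,2}(\ii_m)\,v\,X_{-1}D$. Hence $v\in\widehat NX_{-1}D$, and we may assume that $w\in X_{-1}DV_1$. Now apply the same argument to $w^{-1}\in V_1DX_{-1}$, with $1$ and $-1$ interchanged. We may then assume that
\[w=T_{-1}(\gamma)\,d\,T_1(\gamma').\]

\noindent\underline{Part II} We show that the group $Y=\{u\in E_{s_0}\mid[w,u]\in N_0\}$ contains all elements of $V_1$ near $e$.

For small $\alpha\in\Lambda_m$ the commutator $[w,T_1(\alpha)]$ lies in $H_0\cap G_1$. Its $(1,1)$-entry is $1-\bar\lambda d_{11}\alpha\bar d_{11}\gamma$. Lemma \ref{ext}(2) gives $\Lambda_m\gamma\sub\ii_m$, so $\gamma\in\ii_m$.

Let $j=\pm2$, let $x$ be small, and define $u\in V_1$ by ${}^du=T_{-j,-1}(x)\in X_{1j}$. By (R3),
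\[[w,u]=T_{-j,1}(-x\gamma)\cdot\big(T_{-j}(-x\gamma\bar x)\,{}^du\,u^{-1}\big).\]
The first factor lies in $N_0$. So the second lies in $H_0\cap X_{-j}V_1$, and hence in $N_0$ by Lemmas \ref{ext}(1) and \ref{rad}. Thus $u\in Y$.

Take for $x$ a small element $t$ of $\Sigma$. Lemma \ref{ext}(1), applied to the second factor, gives an element of $H\cap S_{1j}$ whose $X_{-j}$-parameter is $-t^2\gamma$. Conjugate it by $P_{1j}$ and use Lemma \ref{top}(3). We obtain an element $z\in\widehat N\cap S_{j1}$ whose $X_{-1}$-parameter is $-\gamma$. Then $zw\in X_jX_{j1}DX_1$, and consequently $[zw,T_1(\alpha)]\in S_{j,-1}$. For small $\alpha$ this commutator lies in $H_0\cap S_{j,-1}\sub N_0$. By \eqref{id}, applied to $w=z^{-1}(zw)$, we get $T_1(\alpha)\in Y$ for small $\alpha$.

Every element of $V_1$ near $e$ is a product of elements of the two kinds just considered.

\medskip\noindent\underline{Part III} We show that $Y$ is open.

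By Part II for $w^{-1}$, we have $[w^{-1},u]\in N_0$ for $u\in V_{-1}$ near $e$. Put $a=T_1(-\gamma')$. By \eqref{id}, $Y$ contains all elements near $e$ of ${}^{w^{-1}}V_{-1}={}^aV_{-1}$. By Part II it contains all elements near $e$ of $V_1={}^aV_1$. Statement (ii) in the proof of Lemma \ref{top} now shows that ${}^aE_{t^3}\sub Y$ for some $t$. So $Y$ is open, that is, $w\in\widehat N$.
\end{proof}

\begin{Theorem}\label{upper}
Let $R$ be quasi-finite and $R\Lambda=R$. If $H$ is E-normal with radix $\rho$, then $[H,E]\sub E(\rho)$.
\end{Theorem}
\begin{proof}
We may assume that $H$ is saturated. Let $g\in H$ and put $N=E(\rho)$.

Suppose first that (N) holds. The elements $c\in A$ such that all $[g,T_{ij}(cR)]$ and $[g,T_i(c\Lambda)]$ lie in $N$ form an ideal. Let $m$ be a maximal ideal of $A$. By Lemmas \ref{cell}--\ref{local}, $F(g)\in\widehat N$. By injectivity, $[g,E_t]\sub N$ for some $t\notin m$. So our ideal lies in no maximal ideal, and $[g,E]\sub N$.

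In general let $u$ be a root element. By \cite[Lemma 4.13]{P}, every finite subset of $R$ lies in an invariant subring $R_1$ which contains $\lambda$ and satisfies (N). Put $\Lambda_1=\Lambda\cap R_1$, and choose $R_1$ so large that $R_1\Lambda_1=R_1$ and $g,u\in U_4(R_1,\Lambda_1)$. Let $\rho'$ be the radix of $H\cap U_4(R_1,\Lambda_1)$ over $R_1$. Then $[g,u]$ lies in the subgroup $E(\rho')$ of $EU_4(R_1,\Lambda_1)$. It suffices to prove that $\Gamma'\sub\Gamma$ and $J'_{ij}\sub J_{ij}$.

We use \eqref{low} over $R_1$. For $\gamma\in\Gamma'$ it gives $[T_{12}(1),T_2(\gamma)]\in H$, so $\gamma\in\Gamma$ by Lemma \ref{ext}(1). For $x\in J'_{ij}$ it gives $[\tilde T_{ij}(x),T_j(\Lambda_1)]\sub H$, so $\lambda_jx\Lambda_1\sub J_{i,-j}$ by Lemma \ref{ext}(3). In particular $x\in\fb$. Lemma \ref{lev}(2) for $R_1$ shows that $1\in\Lambda_1\bar\Lambda_1+\fc$. Therefore $x\in x\Lambda_1\bar\Lambda_1+\fa\sub J_{ij}$.
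\end{proof}

Taking $H=G$ shows that $E$ is normal in $G$. Consequently $\{g\in G\mid[g,E]\sub B\}$ is an E-normal subgroup for every normal subgroup $B$ of $E$. This applies in particular to $C(\rho)$.

\begin{Theorem}\label{main}
Let $(R,\Lambda)$ be a quasi-finite form ring with $R\Lambda=R$, and let $H$ be a subgroup of $U_4(R,\Lambda)$.
\begin{enumerate}[(1)]
\item If $H$ is E-normal, there is exactly one radix $\rho$ with
\[[E(\rho),E]\sub H\sub C(\rho).\]
Every radix occurs, and $C(\rho)=\{g\in G\mid[g,E]\sub K(\rho)\}$.
\item Conversely, suppose that these inclusions hold. Then $H$ is normalized by $E'$. If $\rho$ is ordinary or if $E(\rho)\sub H$, then $H$ is E-normal. In general, $H$ is E-normal if and only if $B\sub H\sub\{g\in G\mid[g,E]\sub B\}$ for some subgroup $B$ between $[E(\rho),E]$ and $E(\rho)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) By \eqref{low} and Theorem \ref{upper}, the radix of $H$ satisfies both inclusions.

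Now let $\rho$ be any radix with $[E(\rho),E]\sub H$ and $[H,E]\sub K(\rho)$. Then $H\cap E\sub Z(K(\rho))$, so Lemma \ref{sat} gives
\[E(\rho)\sub Z(H)\sub Z(K(\rho)).\]
By \eqref{low} and Lemma \ref{K}, the radix of $K(\rho)$ is contained in $\rho$. Hence $\rho$ is the radix of $H$. This proves uniqueness, and shows that $E(\rho)$ has radix $\rho$. It also shows that $\{g\mid[g,E]\sub K(\rho)\}$ has radix $\rho$, so this group equals $C(\rho)$.

(2) For $g\in C(\rho)$, the map $u\mapsto[g,u]$ is a homomorphism from $E$ to the abelian group $E(\rho)/[E(\rho),E]$. So $[H,E']\sub[E(\rho),E]\sub H$. If $\rho$ is ordinary, Lemma \ref{boole} gives $[H,E]\sub H$. If $E(\rho)\sub H$, the same holds by the definition of $C(\rho)$. In the last assertion sufficiency is clear, and for necessity take $B=H\cap E(\rho)$.
\end{proof}

\begin{Corollary}\label{ident}
Under the hypotheses of Theorem \ref{main}, every Jordan ideal comes from a unique level. If the level $L$ is a form ideal $(I,\Gamma)$, then $E(L)=EU_4((R,\Lambda),(I,\Gamma))$ and $C(L)=CU(I,\Gamma)$.
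\end{Corollary}
\begin{proof}
Given a Jordan ideal, let $\rho$ be the radix of its group $K_1$. By Lemmas \ref{K1} and \ref{sat}, $S_{1,-2}(\rho)=e+L^+$ and $S_{-1,2}(\rho)=e+L^-$. For $x\in J_{1,-2}$ and $\beta,\beta'\in\Lambda$ put $\xi=\tilde T_{1,-2}(x)-e$, $\eta=\beta e^{-1,1}$ and $\eta'=\beta'e^{-2,2}$. Then
\[T_{-1,2}(\beta x\beta')-e=\eta\xi\eta'+\eta'\xi\eta\in L^-.\]
So $\tau(\Lambda x\Lambda)=0$, and hence $\tau(x)=0$. As $J_{1,-2}$ generates $\fb$ as an invariant ideal, $\rho$ is ordinary. Uniqueness is part of Lemma \ref{jordan}.

Now let $L=(I,\Gamma)$. By Lemma \ref{jordan}, $E(L)$ is the normal closure of all $T_{ij}(I)$ and $T_i(\Gamma)$, which is the definition of $EU_4((R,\Lambda),(I,\Gamma))$. Put $U=U(I,\Gamma)$ and $H=\{g\mid[g,E]\sub U\}$. Then $H$ is normal in $G$ and contains $C(L)$ and $CU(I,\Gamma)$. Modulo $I$, an element of $H$ commutes with all $X_i$, so it is diagonal. It also commutes with all $X_{ij}$, so it is a central scalar.

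We have $Z(H)=Z(U)$, so the radix $\rho'$ of $H$ satisfies $[E(\rho'),E]\sub U$. By what was just shown, $J'_{ij}\sub I$. By (R3), $\Gamma'\sub\Gamma$. Hence $H\sub C(\rho')\sub C(L)$.

Finally let $g\in H$ and $g'\in G$. Then $k=[g,g']\in H\cap U(I,I\cap\Lambda)$. By Lemma \ref{phi}, $k\equiv\prod_lT_l(\theta_l)$ modulo $U$, with $\theta_l\in I\cap\Lambda$. Modulo $U$ we obtain $e\equiv[T_{ij}(1),k]\equiv T_i(\theta_j)T_{-j}(\theta_{-i})$. So all $\theta_l$ lie in $\Gamma$, and $k\in U$. Thus $H=CU(I,\Gamma)$.
\end{proof}

We now drop the assumption $R\Lambda=R$. Conditions (a), (b) and (c) are those of the introduction.

\begin{Theorem}\label{sharp}
Let $(R,\Lambda)$ be any quasi-finite form ring and let $n=2$.
\begin{enumerate}[(1)]
\item The E-normal subgroups are exactly the subgroups satisfying \eqref{jor} if and only if {\rm(a)} and {\rm(b)} hold.
\item They are exactly the subgroups satisfying \eqref{old} if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
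\end{enumerate}
\end{Theorem}
\begin{proof}
Suppose that (a) fails. On $R/R\Lambda$ the map $\tr$ vanishes, so there $\lambda=1$, the involution is trivial and the ring is commutative. Reduce further to a residue field $k$. Over $k$, the groups $X_{12}$ and $X_{21}$ commute with the other root subgroups. So the normal closure $H$ of $X_{12}$ in $E$ maps onto a block diagonal copy of the nonabelian group $SL_2(k)$. Any Jordan ideal or form ideal whose elementary subgroup lies in $H$ therefore maps to zero. The corresponding upper group then has abelian image and cannot contain $H$. So both \eqref{jor} and \eqref{old} fail for $H$.

Assume (a) from now on. By Corollary \ref{ident}, \eqref{jor} is a statement about levels, and \eqref{old} is the same statement restricted to form ideals. If (b) fails, the sign homomorphism in the proof of Lemma \ref{boole} shows that $E'\neq E$. The radix of $E'$ is the level $(R,\Lambda)$. By the uniqueness in Theorem \ref{main}, $E'$ satisfies neither \eqref{jor} nor \eqref{old}.

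If (b) holds, then every radix is ordinary by Lemma \ref{tau}(2), and $E(L)=[E(L),E]$ by Lemma \ref{boole}. So (1) follows from Theorem \ref{main}. For (2) it remains to show that (c) holds if and only if every level is a form ideal.

Assume (c), let $L$ be a level and let $x\in J_{ij}$. By Lemma \ref{lev}, $\Gamma^{(x)}_{min}\sub\Theta$ and $x\Delta\sub J_{ij}$. So $xR\sub J_{ij}$. By Lemma \ref{lev}(4), all $J_{ij}$ are equal to $\fb$.

Conversely, let $x\in R$ and put $\Theta=\Gamma_{min}^{(x)}$ and $J=x\Delta+R\Theta$. Lemma \ref{lev}, applied to the form ideal $((x),\Theta)$, shows that $x\in J$ and $\Delta J+J\Delta\sub J$. Put
\[J_{12}=J,\qquad J_{1,-2}=\bar\lambda J\Lambda,\qquad J_{-1,2}=\Lambda J,\qquad J_{-1,-2}=\bar\lambda\Lambda J\Lambda,\]
and define the other $J_{ij}$ by (L1). The inclusion $\Delta J+J\Delta\sub J$ gives (L2), and (L3) holds because all $J_{ij}$ lie in $(x)$. If this level is a form ideal, then $xR\sub J$, which is (c).
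\end{proof}

\begin{Remark}
\begin{enumerate}[(1)]
\item Apply Lemma \ref{lev} to $((x),\Gamma^{(x)}_{min})$. It shows that (c) holds if $R$ has no nonzero commutative quotient, or if $c-\bar c$ is invertible for some central $c$. In both cases (a) and (b) hold as well. If $R$ is commutative and $2$ is invertible, then (b) is clear and (c) follows from $xr\equiv x(r+\bar r)/2$. For such rings, the classification \eqref{old} holds at $n=2$ exactly when $R\Lambda=R$.
\item Let $R$ be the exterior algebra over $\mathbb Q$ on two generators $x,y$, with $\bar x=-x$, $\bar y=-y$, $\lambda=-1$ and $\Lambda=\mathbb Q$. Then (a) and (b) hold. But $\Delta=\mathbb Q$ and $\Gamma^{(x)}_{min}=0$, while $xy\notin\mathbb Qx$. So the E-normal subgroups of $U_4(R,\Lambda)$ are classified by Jordan ideals and not by form ideals.
\end{enumerate}
\end{Remark}

\end{document}
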